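\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Cosmology of the stabilized Randall-Sundrum model\\ to all orders in the visible energy density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-brane Randall-Sundrum model with the dilaton stabilized by a dynamical bulk scalar, retaining all the Einstein equations. We obtain the expansion law of the visible brane to all orders in its energy density, for any equation of state and with full backreaction. At TeV densities the relative error is bounded by a constant times the square of the warp factor. For an exponential potential the law is given in closed form. Slow expansion is possible only below an explicit density $\bar\rho_*$. Above it, an expanding radiation-filled brane obeys an exact lower bound on $H$, linear in $\bar\rho-\bar\rho_*$.
\end{abstract}

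\section{Introduction}

In the model of Randall and Sundrum \cite{RS}, the electroweak scale arises from the redshift between the two boundaries of a warped five-dimensional space. Brane models need not expand according to the Friedmann equation \cite{BDL}. Cs\'aki {\it et al.} \cite{CGRT} showed that this one does, at first order in the matter densities, once the distance between the branes (the dilaton, or radion) is stabilized. The standard way to stabilize it is by a bulk scalar field \cite{GW,DFGK}.

Two approaches have been taken beyond first order. Lesgourgues, Pastor, Peloso and Sorbo \cite{LPPS} (see also \cite{KKOP,KIM}) froze the dilaton, omitted the $55$ Einstein equation, and solved the others exactly. They found standard cosmology for visible densities well below TeV$^4$ and hidden densities well below $M_p^2\,$TeV$^2$. Their law has no correction at all if the hidden brane is empty, and laws with this property are still in use \cite{BCDR}. Cline and Vinet \cite{CV} instead kept the scalar field and expanded to second order in the densities, for a light dilaton; see \cite{ABCT} for an analogous calculation with an effective potential. They found that the quadratic correction on our brane cancels when it carries radiation or vacuum energy and the hidden brane is empty. For vacuum energy they suggested that this persists to all orders in the dilaton mass. Neither approach can determine where the stabilized regime ends, a question that has been discussed through effective potentials and thermal arguments \cite{CNR,CLINE}.

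Here we keep the scalar dynamical and make no expansion in the visible density. This is possible because at a density TeV$^4$ the standard Hubble rate is only TeV$^2/M_p$. The bulk is then strongly deformed by matter, but it changes very slowly. We expand in this slowness alone, whereas the usual gradient expansion \cite{KS} also requires the density to be small compared with the brane tension.

In section 2 we give the field equations, an exact sum rule, and the static bulk profiles. In section 3 we construct time-dependent solutions and derive our main result, the expansion law (\ref{law}), with an error bound that is uniform in the size of the extra dimension. In section 4 we recover the $\bar\rho^2$ and $\bar\rho\rho_0$ terms of \cite{CV}, establish the cancellation suggested there, and find the first nonvanishing correction for radiation. In section 5 we locate the end of the slow regime and prove bounds that hold beyond it.

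\section{Field equations and static profiles with matter}

We use the conventions of \cite{LPPS} and the bulk action
\begin{equation}
S=-\frac{1}{2\kappa^2}\int d^5x\sqrt g\,\left[R-3(\partial\phi)^2+6U(\phi)\right],
\qquad U=\tfrac12W_\phi^2-2W^2 ,
\end{equation}
where $W(\phi)>0$ is a smooth superpotential \cite{DFGK}. The labels $0$ and $1/2$ denote the hidden brane and ours, both at $Z_2$ fixed points. As in \cite{CV}, stiff brane potentials hold the scalar at values $\phi_0<\phi_{1/2}$. The tensions are $V_0=6W_0/\kappa^2$ and $V_{1/2}=-6W_{1/2}/\kappa^2$. We define
\begin{equation}
\beta=W_\phi/W,\qquad \chi=W_{\phi\phi}/W,\qquad \gamma=4-\beta^2 ,
\end{equation}
and assume that on $[\phi_0,\phi_{1/2}]$
\begin{equation}
0<\beta_-\le\beta\le\beta_+<1,\qquad |\chi|\le\chi_+<4 .
\label{class}
\end{equation}
The backreaction, measured by $\beta$, need not be small.

We label the level surfaces of $\phi$ by $r$, with $dr=-d\phi/\beta$. Our brane is at $r=0$ and the hidden one at $r=L\ge1$. The metric is
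\begin{equation}
ds^2=n^2dt^2-a^2d\vec x^{\,2}-(B/W)^2dr^2 ,
\end{equation}
with $n,a,B$ functions of $t$ and $r$. In the vacuum $B=1$ and $n=a=e^{r-L}$. The warp factor and the scales of the model are
\begin{equation}
\Omega_0=e^{-L},\quad M=\Omega_0W_{1/2},\quad \sigma=\Omega_0^4|V_{1/2}|,\quad
M_p^2=\frac{2}{\kappa^2}\int_0^L\frac{e^{2(r-L)}}{W}\,dr .
\label{scales}
\end{equation}
Typically $M\sim$ TeV and $\sigma\sim$ TeV$^4$. We fix the time coordinate by $n_{1/2}=\Omega_0$. The observed Hubble rate and density are then $H=\dot a_{1/2}/a_{1/2}$ and $\bar\rho=\Omega_0^4\rho_{1/2}$. We set $x=\bar\rho/\sigma$ and $w=p_{1/2}/\rho_{1/2}$, where $w$ need not be constant.

With $D=(nW)^{-1}\partial_t$, introduce
\begin{equation}
P=\frac{\partial_r\ln a}{B},\quad Q=\frac{\partial_r\ln n}{B},\quad z=\frac\beta B,\quad
h=D\ln a,\quad k=D\ln B .
\end{equation}
Thus $Wz$ is the proper gradient of $\phi$ towards our brane. Using $\partial_r\ln W=-\beta^2$ and $\partial_r\ln\beta=\beta^2-\chi$, the equations for $R_{ii}$, $R_{00}$ and $\phi$ become
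\begin{align}
\partial_rP&=\beta^2P+B\left[\gamma-(3P+Q)P+Dh+3h^2+hk\right],\label{eP}\\
\partial_rQ&=\beta^2Q+B\left[\gamma-(3P+Q)Q+D(3h+k)+3h^2+k^2\right],\label{eQ}\\
\partial_r\ln B&=B(3P+Q)-\chi-(4-\chi)B^2 .\label{eB}
\end{align}
The $55$ and $05$ Einstein equations are the constraints
\begin{align}
z^2&=2P(P+Q)-\gamma-2(Dh+2h^2),\label{c55}\\
DP&=h\,(Q-P).\label{c05}
\end{align}
The jump conditions read
\begin{align}
P&=1-x, & Q&=1+(2+3w)x & &\text{at } r=0,\label{jv}\\
P&=1+\rho_0/V_0, & Q&=1-(2\rho_0+3p_0)/V_0 & &\text{at } r=L .\label{jh}
\end{align}
On each brane, eq.~(\ref{c05}) is energy conservation. On ours, eq.~(\ref{c55}) becomes
\begin{equation}
\dot H+2H^2=\frac{M^2}{2}\,(\Delta-z^2),\qquad
\Delta\equiv\beta_{1/2}^2-2(1-3w)x-2(1+3w)x^2 .
\label{brane55}
\end{equation}
This is the second order equation of \cite{BDL}, applied to models with a bulk scalar in \cite{BHLLM}. For us it is essential that $z$ responds to matter.

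Eliminating $Dh$ between (\ref{eP}) and (\ref{c55}) gives
\begin{equation}
\partial_r\left[a^4W(1-P)\right]=a^4WB\left[\Sigma-h^2-hk\right],\qquad
\Sigma\equiv\tfrac12(z-\beta)^2-2(1-P)^2 .
\label{mass}
\end{equation}
Its integral is an exact sum rule:
\begin{equation}
\int_0^L\frac{a^4}{a_0^4}\,WB\,(h^2+hk)\,dr=
\frac{\kappa^2}{6}\left[\rho_0+\frac{a_{1/2}^4}{a_0^4}\,\rho_{1/2}\right]
+\int_0^L\frac{a^4}{a_0^4}\,WB\,\Sigma\,dr .
\label{sum}
\end{equation}

We call {\it static profile} the solution of (\ref{eP})--(\ref{eB}) without time derivatives that starts from (\ref{jv}) with $z=\sqrt\Delta$. We take $(x,wx)$ in a compact subset of the region
\begin{equation}
0\le x<1,\qquad \Delta>0 .
\label{region}
\end{equation}
The constants in all our estimates may depend on this subset and on the bounds (\ref{class}), but never on $L$.

We first show that the profile exists up to $r=L$ and approaches the vacuum. Let $ds=B\,dr$, $C=Q-P$ and $\Theta=3P+Q$. The static equations imply
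\begin{equation}
\frac{dC}{ds}=-(\Theta-\beta z)C,\quad
\frac{dz}{ds}=\beta(4-\chi)-(\Theta-\beta z)z,\quad
\frac{d\,\Xi}{ds}=-2(\Theta-\beta z)\Xi ,
\label{stat}
\end{equation}
where $\Xi=2P(P+Q)-\gamma-z^2$. Hence the constraint $\Xi=0$ is preserved. It keeps $P$ positive and gives $\Theta=(C^2+4z^2+4\gamma)^{1/2}$, so that $\Theta-\beta z\ge\Theta/2\ge\sqrt3$. Therefore $C$ decays exponentially and $z$ is bounded above. Then $\Theta$ is bounded too, and the second equation keeps $z$ away from zero. In particular $s$ and $r$ are comparable.

By (\ref{mass}), $1-P$ stays nonnegative. The constraint reads $\beta^2-z^2=4(1-P^2)-2PC$, and with it (\ref{eP}) becomes
\begin{equation}
\frac{d(1-P)}{ds}=-z\left[\frac{4(1+P)}{\beta+z}-\beta\right](1-P)+O(C).
\end{equation}
Since $z^2\le\beta^2+2|C|$, after a bounded distance $z<1$ and the bracket exceeds one. Thus $1-P$ and $z-\beta$ also decay exponentially.

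The rate follows from the linearization about the vacuum, which is triangular:
\begin{equation}
\partial_rC=-\gamma C,\qquad \partial_r\Xi=-2\gamma\,\Xi,\qquad
\partial_r(1-P)=-\gamma(1-P)+\Xi/2 .
\label{lin}
\end{equation}
Define
\begin{equation}
\omega(r)=e^{-4r}\frac{W_{1/2}}{W}=e^{-\int_0^r\gamma},\qquad
\mu(r)=e^{-r}\frac{W_{1/2}}{W}=e^{-\int_0^r(1-\beta^2)} ,
\end{equation}
so that $\omega\le\mu^2\le1$. The propagator of (\ref{lin}) from $r'$ to $r$ is $O(\omega(r)/\omega(r'))$. By Gronwall's inequality this bound survives any integrable change of the coefficients. It therefore holds for the linearization about each static profile, and the profile itself has $P-1,\ Q-1,\ B-1=O(\omega)$.

We need three numbers from the profile, all functions of $x$ and $w$:
\begin{equation}
\frac{a_{1/2}}{a_0}=\Omega_0\,\alpha,\qquad \frac{n_{1/2}}{n_0}=\Omega_0\,\nu,\qquad
V_0\,(1-P)\big|_{r=L}=\sigma E .
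\label{defs}
\end{equation}
The first two describe how matter changes the hierarchy. The third is the energy density of our brane and the deformed bulk together, as felt on the hidden brane.

For $W\propto e^{\beta\phi}$, a case in which the static bulk equations are known to be integrable \cite{CR,CH}, these functions are elementary. Let $v=na^3W$, normalized to one at $r=0$. The derivatives of $vP$, $vQ$ and $vz/\beta$ with respect to $s$ all equal $\gamma v$. With $u=\gamma\int v\,ds$ we find
\begin{equation}
vP=1-x+u,\qquad vQ=1+(2+3w)x+u,\qquad vz=\sqrt\Delta+\beta u .
\end{equation}
The constraint then gives $v^2=1+2u\cosh\theta+u^2$, where\footnote{The angle $\theta$ is real, because $\gamma\cosh\theta=(\Theta-\beta z)_{r=0}$ and $\Theta\ge2(z^2+\gamma)^{1/2}\ge\beta z+\gamma$ by the Cauchy--Schwarz inequality.}
\begin{equation}
\cosh\theta=\frac{4-(1-3w)x-\beta\sqrt\Delta}{4-\beta^2}.
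\label{theta}
\end{equation}
The hidden brane lies at $u\sim\Omega_0^{-\gamma}$. Up to corrections of order $\Omega_0^{\gamma}$ we may send it to $u=\infty$, so that
\begin{equation}
\ell\equiv\int\frac{ds}{v}=\frac1\gamma\int_0^\infty\frac{du}{1+2u\cosh\theta+u^2}
=\frac{\theta}{\gamma\sinh\theta}.
\label{ell}
\end{equation}
The definitions (\ref{defs}) say that $\ln\alpha=\int(z/\beta-P)\,ds$, $\ln(\nu/\alpha)=-\int C\,ds$ and $E=\nu\alpha^3\,v(1-P)|_{r=L}$. Hence
\begin{equation}
\alpha=e^{(\sqrt\Delta/\beta-1+x)\ell},\qquad
\nu=\alpha\,e^{-3(1+w)x\ell},\qquad
E=\nu\alpha^3\,(\cosh\theta-1+x).
\label{closed}
\end{equation}

\section{The effective four dimensional expansion law}

We return to a general $W$ and restore the time dependence. The history of our brane fixes $P$, $Q$ and $z>0$ at $r=0$ through (\ref{jv}) and (\ref{brane55}). We will integrate from there to the hidden brane and read off $\rho_0$.

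Let $T=\epsilon Mt$. We call a history {\it slow} if it conserves energy, stays in our compact subset of (\ref{region}), and has the following property. Around each time $T_0$ considered, the functions $\ln[a_{1/2}(T)/a_{1/2}(T_0)]$, $x$ and $wx$ are analytic in $|T-T_0|<1$ and bounded there by a fixed constant, on which our estimates may also depend. Physically, $\epsilon\sim H/M$, and oscillations of the dilaton and of the Kaluza-Klein modes are not excited. We assume nothing about the time dependence of the bulk.

Write $a=a_{1/2}\,e^{r+A}$ and $n=\Omega_0\,e^{r+N}$, so that $D=\epsilon\mu\,e^{-N}\partial_T$. We treat $h$ and $k$ as independent unknowns and supplement (\ref{eP})--(\ref{eB}) by
\begin{equation}
\begin{aligned}
\partial_rA&=BP-1, &\quad \partial_rh&=(\beta^2-BQ)h+D(BP),\\
\partial_rN&=BQ-1, & \partial_rk&=(\beta^2-BQ)k+D(\partial_r\ln B),
\end{aligned}
\label{aux}
\end{equation}
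with (\ref{eB}) inserted in the last term. At $r=0$ we take $A=N=0$, $h=H/M$ and $k=D\ln B$. For $Y=(P,Q,B,h,k)$ and $X=(Y,A,N)$ the system has the form
\begin{equation}
\partial_rX=F(r,Y)+\epsilon\mu(r)\,G(r,X)\,\partial_TX .
\label{sys}
\end{equation}
Near the static profiles, $F$ and $G$ are analytic in $X$ and bounded uniformly in $r$. We solve (\ref{sys}) with the weighted norms used in proofs of the Cauchy--Kovalevskaya theorem \cite{CK}. What makes the result uniform in $L$ is that $\int_0^L\mu\,dr\le(1-\beta_+^2)^{-1}$.

Consider first the ordinary equation $\partial_rX=F+f$ near the static profile at $T_0$. In its linearization, $(P,Q,B)$ is damped like $\omega$ and $(h,k)$ like $\mu$, while $A$ and $N$ are integrals of these. If the initial deviation and $\int|f|\,dr$ are small, variation of constants therefore gives a solution on all of $[0,L]$. The difference of two such solutions obeys
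\begin{equation}
|\delta X(r)|+\int_0^r|\delta Y|\,dr'\le c\left(|\delta X(0)|+\int_0^r|\delta f|\,dr'\right),
\label{stab}
\end{equation}
and so does any solution of the linearized equation.

Fix a small radius $R$ and a small number $\eta$, and set
\begin{equation}
\tau(T,r)=R-|T-T_0|-\frac\epsilon\eta\int_0^r\mu\,dr' .
\end{equation}
Take the continuous functions $\psi(T,r)$ on $\{\tau>0\}$ that are analytic in $T$, with the norm $\|\psi\|=\sup\tau^{1/2}|\psi|$. Cauchy's estimate on a disc of radius $\tau/2$ gives $|\partial_T\psi|\le3\|\psi\|\tau^{-3/2}$. Since $\epsilon\mu\,dr=-\eta\,d\tau$,
\begin{equation}
\int_0^r\epsilon\mu|\psi|\,dr'\le2\eta R^{1/2}\|\psi\|,\qquad
\int_0^r\epsilon\mu|\partial_T\psi|\,dr'\le6\eta\,\tau^{-1/2}\|\psi\| .
\end{equation}
Let $X[\psi]$ be the solution with $f=\epsilon\mu\psi$ and our initial data. Apply (\ref{stab}) to this equation and to its $T$ derivative. On any fixed ball, for small $\eta$, we get
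\begin{equation}
\big|X[\psi]-X[\tilde\psi]\big|+\tau^{1/2}\big|\partial_TX[\psi]-\partial_TX[\tilde\psi]\big|
\le c'\eta\,\|\psi-\tilde\psi\| .
\end{equation}
(In the differentiated equation the difference has an extra source $O(|\delta Y|\tau^{-1/2})$, which is controlled by the integral on the left of (\ref{stab}).) The map $\psi\mapsto G(r,X[\psi])\,\partial_TX[\psi]$ thus has Lipschitz constant $O(\eta)$, and the image of zero is bounded. For $\eta$ small it is a contraction of a ball of fixed radius, and its fixed point solves (\ref{sys}). For $\epsilon$ below a constant independent of $L$, the solution is analytic and bounded for $|T-T_0|<R/2$ and all $0\le r\le L$.

This is an exact solution of the five-dimensional theory. Indeed, $D\ln a$ and $D\ln B$ satisfy the same equations and initial conditions as $h$ and $k$, so they coincide with them. The constraints (\ref{c55}) and (\ref{c05}) hold at $r=0$. By the Bianchi identity their violations obey a homogeneous linear hyperbolic system, so they vanish everywhere. Finally, (\ref{jh}) defines a conserved fluid on the hidden brane.

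The solution is also unique. In conformal coordinates on the $(t,r)$ plane the field equations are semilinear wave equations in two dimensions, where time and space can be exchanged. Any smooth solution with the same history on our brane, and $z>0$ there, therefore agrees with ours. In particular the solutions built around different $T_0$ join together.

We now compare this solution with the static profile at the same $T$. On slightly smaller discs, Cauchy's estimate bounds the $T$ derivatives of $X$. Hence $h,k=O(\epsilon\mu)$ and $Dh,Dk=O(\epsilon^2\mu^2)$. So $(P,Q,B)$ solves the static equations up to a source $O(\epsilon^2\mu^2)$, with an initial error $O(\epsilon^2)$. The propagator decays at least as $e^{-3(r-r')}$, while $\mu^2$ decays more slowly than $e^{-2r}$. Variation of constants then gives
\begin{equation}
(P,Q,B)=(P,Q,B)_{\rm static}+O(\epsilon^2\mu^2),\qquad
(A,N)=(A,N)_{\rm static}+O(\epsilon^2).
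\label{close}
\end{equation}
Set $\varpi=\omega+\epsilon^2\mu^2$. The quantities $P-1$, $Q-1$, $B-1$, $A(r)-A(L)$ and $N(r)-N(L)$ are all $O(\varpi)$. By analyticity these estimates can be differentiated in $T$.

It remains to evaluate the sum rule (\ref{sum}). Let $H_0=\dot a_0/(n_0a_0)$ be the Hubble rate of the hidden brane. Then
\begin{equation}
Wh=\frac{n_0}{n}\left[H_0+O(\epsilon M\varpi)\right],\qquad
Wk=\frac{n_0}{n}\,O(\epsilon M\varpi),
\end{equation}
and $(a/a_0)^4(n_0/n)^2B=e^{2(r-L)}[1+O(\varpi)]$. The left side of (\ref{sum}) is therefore $\kappa^2M_p^2H_0^2/2+O({\cal R})$, where
\begin{equation}
{\cal R}=\epsilon^2M^2\int_0^L\frac{e^{2(r-L)}}{W}\,\varpi\,dr .
\end{equation}
On the static profile, the right side equals $\kappa^2(\rho_0+\sigma E)/6$, by (\ref{mass}) and (\ref{defs}). By (\ref{close}), its true integrand differs from the static one by $O(e^{4(r-L)}W\epsilon^2\mu^2\varpi)$, whose integral is again $O({\cal R})$. The term containing $\rho_{1/2}$ changes by $O(\epsilon^2\Omega_0^2M^2/W_{1/2})$. To bound these errors we use
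\begin{equation}
\frac{e^{2(r-L)}\,\omega}{W}=\frac{\Omega_0^2\,\mu^2}{W_{1/2}},\qquad
\kappa^2M_p^2\ge\frac{1-\Omega_0^2}{W_{1/2}} .
\end{equation}
All of them are thus $O\big((\epsilon^2+\Omega_0^2)\,\epsilon^2M^2\kappa^2M_p^2\big)$.

Lastly, (\ref{defs}) and (\ref{close}) give $H_0=\nu\,\Gamma H+O(\epsilon^3M)$, with
\begin{equation}
\Gamma=1-\frac{d\ln\alpha}{d\ln a_{1/2}}=1+3(1+w)\,x\,\frac{d\ln\alpha}{dx},
\label{Gamma}
\end{equation}
the derivative being taken along the equation of state. We have proved that, for small $\epsilon$, {\it every slow history extends to a unique five-dimensional solution with $z>0$, and this solution obeys}
\begin{equation}
\boxed{\;3M_p^2\,\nu^2\,\Gamma^2H^2=\rho_0+\sigma E
+O\big((\epsilon^2+\Omega_0^2)\,\epsilon^2M^2M_p^2\big).\;}
\label{law}
\end{equation}
For the exponential potential, eqs.~(\ref{theta})--(\ref{closed}) and (\ref{Gamma}) make this law fully explicit.

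Away from zeros of $\Gamma$, the relative error is $O(H^2/M^2+\Omega_0^2)$. If $\rho_0\lesssim\sigma$, then $H/M\lesssim\Omega_0$, and the error is of order $\Omega_0^2\sim10^{-32}$ even when the corrections to the Friedmann equation are of order one.

One may also start from prescribed equations of state on both branes. Take a slow solution of (\ref{law}) without remainder and of the two conservation laws, with $\Gamma H\sim\epsilon M$. Our construction turns it into an exact solution with the same visible history. Its hidden density and pressure equal the prescribed ones up to the remainder in (\ref{law}). For the pressure this follows by differentiating (\ref{law}) and using conservation.

\section{Departures from FRW evolution at low energy}

We now expand (\ref{law}) in $x$, for any $W$ satisfying (\ref{class}) and constant $w$, omitting the remainder. The coefficients involve three integrals over the vacuum. With $j(r)=\int_0^r\omega\,dr'$, they are
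\begin{equation}
J=\int_0^L\omega\,dr,\qquad I=\int_0^L\frac{\omega}{\beta^2}\,dr,\qquad
K=\int_0^L\frac{\omega\,(\omega+4j)}{\beta^2}\,dr .
\end{equation}
From (\ref{mass}), (\ref{defs}) and (\ref{aux}), the static profile satisfies
\begin{equation}
\begin{gathered}
\ln\alpha=\int_0^L(1-BP)\,dr,\qquad \ln\frac\nu\alpha=-\int_0^LBC\,dr,\\
E=\alpha^4\left[x+\int_0^L\frac{e^{4A}B\,\Sigma}{\omega}\,dr\right].
\end{gathered}
\label{quad}
\end{equation}
At first order, (\ref{lin}) gives $1-P=x\omega$ and $C=3(1+w)x\omega$. The constraint gives $B-1=(1-3w)x\omega/\beta^2$. To this order,
\begin{equation}
\begin{gathered}
\ln\alpha=x\,[J-(1-3w)I],\qquad \ln(\nu\Gamma)=x\,[J-(4+3w)(1-3w)I],\\
\ln(E/x)=x\left[2J-\tfrac12(7+3w)(1-3w)I\right].
\end{gathered}
\end{equation}
The expansion law becomes
\begin{equation}
\begin{aligned}
3M_p^2H^2={}&\bar\rho\left[1+\tfrac92(1+w)(1-3w)\,Ix+O(x^2)\right]\\
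&+\rho_0\left[1+2(4+3w)(1-3w)\,Ix-2Jx+O(x^2)\right].
\end{aligned}
\label{second}
\end{equation}

This can be checked against both earlier calculations. For weak backreaction $I\simeq1/(4\beta_{1/2}^2)$ and $\sigma\simeq6\Omega_0^2M^2M_p^2$, and the dilaton mass is $m_r\simeq2\beta_{1/2}M$ (eq.~(3.18) of \cite{CV}). The terms proportional to $I$ then reproduce the $\bar\rho^2$ and $\bar\rho\rho_0$ terms in eq.~(4.6) of \cite{CV}. The $\rho_0^2$ term found there is of relative order $\epsilon^2$ and belongs to our remainder. Setting instead $I=0$ and $J=1/4$ gives $3M_p^2H^2=\bar\rho+\rho_0(1-x/2)$, which is the five-dimensional solution of \cite{LPPS} for $\rho_0\ll M^2M_p^2$. However, $I>J$ for every potential in our class, so none of them realizes the frozen limit.

The $\bar\rho^2$ term in (\ref{second}) vanishes at $w=-1$ and at $w=1/3$, whatever the value of $I$. This establishes the cancellation suggested in \cite{CV} to all orders in the dilaton mass, up to the remainder in (\ref{law}).

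For radiation we go one order further. Now $B-1=O(x^2)$, and the static equations give
\begin{equation}
1-P=x\omega\,(1+2xj),\qquad C=4x\omega,\qquad B-1=\frac{2x^2\omega\,(\omega+4j)}{\beta^2},
\end{equation}
up to $O(x^3)$. From (\ref{quad}) we obtain, to the same accuracy,
\begin{equation}
\begin{gathered}
\ln\alpha=Jx+(J^2-2K)x^2,\qquad \ln(\nu\Gamma)=Jx+(J^2-18K)x^2,\\
\ln(E/x)=2Jx+(2J^2-8K)x^2 .
\end{gathered}
\end{equation}
For an empty hidden brane the terms in $J$ cancel, leaving
\begin{equation}
H^2=\frac{\bar\rho}{3M_p^2}\left[1+28K\,\frac{\bar\rho^{\,2}}{\sigma^2}+O(x^3)\right].
\label{third}
\end{equation}
The radiation era is thus corrected at cubic order. Since $K>0$, this correction always speeds up the expansion. For the exponential potential, $K=(8-\beta^2)/(2\beta^2\gamma^2)$ at large $L$.

\section{The end of standard cosmology at high energy}

Consider first the exponential potential, with constant $w>-1$. The function $\Delta$ is positive at $x=0$ and negative at $x=1$, so it has one simple zero $x_*$ in between. As $x\to x_*$, the derivative of $\sqrt\Delta$ tends to $-\infty$. From (\ref{theta}) and (\ref{ell}), $0\le\partial\ell/\partial\sqrt\Delta\le\beta\ell/(2\gamma)$ at fixed $x$. Hence, at $x_*$,
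\begin{equation}
\frac{\partial\ln\alpha}{\partial\sqrt\Delta}\ge\ell\left(\frac1\beta-\frac{\beta}{2\gamma}\right)>0 .
\end{equation}
It follows that $\Gamma\to-\infty$, so $\Gamma$ has a first zero at some $x_c<x_*$. Since $E>0$, for $\rho_0\ge0$ the rate $H$ given by (\ref{law}) has a pole at $x_c$. Traced back in time, the expansion ceases to be slow as this density is approached.

The formulae simplify for a light dilaton. Let $\bar\rho_*=\sigma x_*$ and $\zeta=\sqrt\Delta/\beta$, and take $\beta\to0$ in (\ref{closed}) at fixed $\zeta$. Then $\alpha=\nu=e^{(\zeta-1)/4}$. We give two cases, both with $\rho_0=0$.
\begin{itemize}
\item For radiation, $x_*=\beta/2$, $E=xe^{\zeta-1}$ and $\Gamma=1-(1-\zeta^2)/\zeta$. Therefore
\begin{equation}
H^2=\frac{\bar\rho}{3M_p^2}\;\frac{\zeta^2\,e^{(\zeta-1)/2}}{(\zeta^2+\zeta-1)^2},\qquad
\zeta=\sqrt{1-\bar\rho^{\,2}/\bar\rho_*^{\,2}} .
\label{rad}
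\end{equation}
At $\bar\rho=\bar\rho_*/2$, $H^2$ is about $1.85$ times its standard value. The pole is at $\zeta=(\sqrt5-1)/2$, that is, at $\bar\rho\simeq0.79\,\bar\rho_*$.
\item For dust, $x_*=\beta^2/2$, $E=xe^{\zeta-1}(5+3\zeta)/(4+4\zeta)$ and $\Gamma=1-3(1-\zeta^2)/(8\zeta)$. Therefore
\begin{equation}
H^2=\frac{\bar\rho}{3M_p^2}\;
\frac{16\,\zeta^2(5+3\zeta)\,e^{(\zeta-1)/2}}{(1+\zeta)(3+\zeta)^2(3\zeta-1)^2},\qquad
\zeta=\sqrt{1-\bar\rho/\bar\rho_*} ,
\end{equation}
with the pole at $\bar\rho=8\bar\rho_*/9$.
\end{itemize}
Both expressions agree with section 4 at small density. Writing $\sigma=\Lambda_r^2M^2$, where $\Lambda_r$ is the TeV scale that suppresses the dilaton couplings, we have
\begin{equation}
\bar\rho_*\simeq\tfrac14\,m_rM\Lambda_r^2\quad\text{(radiation)},\qquad
\bar\rho_*\simeq\tfrac18\,m_r^2\Lambda_r^2\quad\text{(dust)} .
\label{limits}
\end{equation}
The second value has the scaling of the usual estimate for dilaton destabilization \cite{CLINE}. The first is linear in $m_r$, because radiation displaces the dilaton only at second order in the density.

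We now drop the assumption of slowness and allow any $W$ and any matter on the hidden brane. Eq.~(\ref{brane55}) involves only quantities on our brane, so it holds even if $\phi$ is not monotonic in the bulk. Since $z^2\ge0$,
\begin{equation}
\dot H+2H^2\le\tfrac12M^2\Delta .
\label{ineq}
\end{equation}
At a fixed negative value of $\Delta$, the left side cannot be $O(\epsilon^2M^2)$ with $\epsilon$ arbitrarily small. The condition $\Delta>0$ in section 3 is therefore sharp.

For radiation $\Delta=4(x_*^2-x^2)$, with $x_*=\beta_{1/2}/2$. Suppose that our brane expands from a scale factor $a$, where $x>x_*$, to the value $a_*$ where $x=x_*$. Eq.~(\ref{ineq}) says that $d(a^4H^2)/da\le M^2a^3\Delta$. Using $x=x_*(a_*/a)^4$ and integrating,
\begin{equation}
a_*^4H_*^2-a^4H^2\le-M^2a^4(x-x_*)^2 .
\end{equation}
Since $H_*^2\ge0$, we obtain the exact bound\footnote{Stiffness is not essential here. For a brane potential $-6\lambda(\phi)/\kappa^2$ and radiation not coupled to $\phi$, the $55$ equation gives $\Omega_0^{-2}(\dot H+2H^2)\le2\lambda^2+U-\lambda_\phi^2/2-2(\kappa^2\rho_{1/2}/6)^2$. The same bound follows for any $x_*>0$ such that $2\lambda^2+U-\lambda_\phi^2/2\le2W_{1/2}^2x_*^2$ along the history.}
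\begin{equation}
H\ge M\,\frac{\bar\rho-\bar\rho_*}{\sigma},\qquad \bar\rho_*=\tfrac12\beta_{1/2}\,\sigma .
\label{lower}
\end{equation}
With an empty hidden brane, the frozen solution predicts $H\lesssim\Omega_0M\sqrt x$ at these densities. At a fixed $x>x_*$, the true rate is larger by at least a factor of order $\Omega_0^{-1}\sim10^{16}$. The linear relation between $H$ and $\rho$ found in \cite{BDL} returns here as a lower bound.

There is also an upper bound. Along a light ray crossing the bulk at fixed $\vec x$, with affine parameter $\xi$, the Raychaudhuri equation reads $d^2a/d\xi^2=-a\,(d\phi/d\xi)^2\le0$. For a ray travelling towards us, $da/d\xi$ has the sign of $h-P$ on each brane. It is negative at emission if $H_0<\kappa^2(V_0+\rho_0)/6$, a rate of the order of the fundamental scale. It is then negative on arrival too, so that
\begin{equation}
H<M(1-x)
\end{equation}
at every time reached by such a ray. Together with (\ref{lower}), this limits the radiation density at those times, however fast the evolution:
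\begin{equation}
\bar\rho<\tfrac12\,(\sigma+\bar\rho_*).
\label{ceiling}
\end{equation}

\section{Conclusions}

We have derived the expansion law (\ref{law}) of the Randall-Sundrum model with a dynamical stabilizing field. It holds to all orders in the visible density, for any equation of state and without a small-backreaction approximation. It comes from exact solutions of all the five-dimensional equations, and for an exponential potential it is elementary.

At low density the law extends the known corrections in $\bar\rho$ to a general potential, and it gives the leading, cubic, correction in the radiation era. At high density it replaces the condition $\bar\rho\ll$ TeV$^4$ of \cite{LPPS} by $\bar\rho\ll\bar\rho_*$, where $\bar\rho_*$ is the zero of $\Delta$. For a light dilaton this is parametrically lower, eq.~(\ref{limits}). Large deviations occur even when the hidden brane is empty, and above $\bar\rho_*$ a radiation era is governed by the exact bounds (\ref{lower})--(\ref{ceiling}).

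Our analysis is classical and homogeneous, and (\ref{law}) was derived for stiff brane potentials. We have not examined the stability of the slow solutions, the emission of bulk modes, or the thermal transition to a black brane \cite{CNR}. For hidden densities of order $M^2M_p^2$ the evolution is no longer slow, and only the exact relations of sections 2 and 5 apply.

\end{document}
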